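# A short proof of the rigidity of Hamiltonians that are Zoll near a minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti, Bimmermann and Sanjay proved that if a Hamiltonian is Zoll along a sequence of energies converging to a symplectic Morse–Bott minimum, then its normal Hessian is compatible with the symplectic form. Their proof uses Floer homology, a Bottkol normal form and a drift analysis. We prove the theorem by minimizing one explicit function on a compact finite-dimensional manifold. We then obtain their magnetic rigidity theorem from a short holonomy computation. The minimization also gives a periodic orbit on every low energy level, with no topological hypothesis.

## 1. Results

Let $(M,\omega)$ be a symplectic manifold and let $H\colon M\to[0,\infty)$ be smooth. Assume that $Q=H^{-1}(0)$ is a closed connected symplectic submanifold of codimension $2k>0$. Assume also that the Hessian $\gamma$ of $H$ is positive definite on the symplectic normal bundle $E=(TQ)^\omega$. We replace $M$ by a small tubular neighbourhood of $Q$ and put $\Sigma_\varepsilon=H^{-1}(\varepsilon^2/2)$.

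Define $X$ by $\iota_X\omega=-dH$, and let $\phi^t$ be its flow. At $q\in Q$ we have $d\phi^t=e^{tA}$, where
$$\omega(w,Av)=\gamma(w,v).$$
The endomorphism $A$ vanishes on $TQ$. On $E$ it is invertible and $\gamma$-skew, so its eigenvalues on $E_q$ are $\pm ia_1(q),\dots,\pm ia_k(q)$ with $a_j(q)>0$. Put
$$a=\max_{q,j}a_j(q).$$

A level is *Zoll* if the flow on it is a free circle action, up to a smooth time change.

**Theorem A.** *Suppose that $\Sigma_{\varepsilon_n}$ is Zoll for a sequence of positive numbers $\varepsilon_n\to0$. Then $A^2=-a^2$ on all of $E$. In particular, under the normalization $\int_Q(\det A|_E)^{-1}\omega^m=\int_Q\omega^m$, where $2m=\dim Q$, we have $a=1$, and $A|_E$ is a complex structure compatible with $\omega|_E$.*

Next let $(Q,g)$ be a closed connected Riemannian manifold with a symplectic form $\beta=g(B\,\cdot,\cdot)$. The magnetic flow $\nabla^g_t\dot q=B\dot q$ is the Hamiltonian flow of $H=\frac12|\dot q|^2$ on $TQ\cong T^*Q$, for the canonical symplectic form minus the pullback of $\beta$. The zero section is a minimum of the above kind. We scale $\beta$ so that the symplectic and Riemannian volumes of $Q$ agree.

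If $B=J$ is an almost complex structure, then $(g,J)$ is almost Kähler. Its Chern connection $\nabla$ preserves $g$ and $J$ and has torsion $\mathrm{Tor}=-\frac14N$ [MS, §2.1]. Here $N$ is the Nijenhuis tensor, which is complex antilinear in each argument. For a unit vector $v$, let $N_v^*$ be the adjoint of $N(v,\cdot)$, and put
$$K(v)=g(R(v,Jv)Jv,v),\qquad \hat K(v)=K(v)+\tfrac1{24}|N_v^*v|^2,$$
where $R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$.

**Theorem B.** *Suppose that the magnetic flow is Zoll along a sequence of energies converging to $0$. Then $B=J$ is an almost complex structure and $\hat K$ is constant. If $J$ is integrable, then $(Q,g,J)$ is a complex space form and all low energy levels are Zoll.*

These are Theorems A and B of Benedetti, Bimmermann and Sanjay [BBS]. They write the constant function as $K-\frac1{24}|N^*|^2$. Their computation uses the opposite sign for $R$, so their function is $-\hat K$; see Section 4.

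Along the way we prove the following.

**Theorem C.** *With no Zoll assumption, every $\Sigma_\varepsilon$ with $\varepsilon$ small carries a periodic orbit of period $2\pi/a+o(1)$.*

### Previous work

The only proof of Theorems A and B that I know is that of [BBS]. For magnetic surfaces the result is due to Asselle and Benedetti [AB]. The proof of Theorem A in [BBS] has four stages:

1. Floer homology [GG, U] supplies one orbit of bounded period.
2. An intermediate value argument shows that the linearized flow is periodic.
3. A refinement of the normal form of Bottkol [Bo] and Kerman [Ke], proved in Banach spaces of vector fields, shows that $a_1(q)=\dots=a_k(q)$.
4. A drift estimate shows that this frequency does not depend on $q$.

Theorem B is then deduced from a fourth-order normal form and two more drift estimates.

When $Q$ is a point, the existence statement in Theorem C is part of the Weinstein–Moser theorem [W2, Mo]. For general $Q$, orbits of bounded period on all low levels were found by Ginzburg and Gürel [GG] and by Usher [U], under hypotheses on $c_1(TM)$. For example, [U, Theorem 1.2] assumes that this class is torsion near $Q$. For magnetic flows, even with degenerate $\beta$, Assenza, Benedetti and Macarini [ABM] obtain orbits of period at most $2\pi/a+o(1)$ by a minimax on the loop space.

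### What is new

The proofs are new and, as far as I know, so is Theorem C in this generality. One minimization replaces all four stages above, and it uses only calculus on finite-dimensional manifolds. No existence theorem for periodic orbits and no normal form is used in this paper.

The function we minimize is twice the symplectic area of an orbit segment closed up by a chord, plus a multiple of the squared length of the chord. Its minimizers turn out to be closed orbits near the fastest linear mode. On a Zoll level, if one orbit minimizes then all do. Hence every mode is the fastest.

The area term is a version of Poincaré's generating function [W1]. The quadratic penalty is borrowed from the augmented Lagrangian method [He]. Finding an orbit of least action by minimization is familiar from convex Hamiltonian systems [Cl]. Lemma 5 is an asymptotic form of the classical period–energy relation [Go].

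## 2. Proof of Theorems A and C

Dividing $H$ by $a$, we assume that $a=1$. Let $b=\min_{q,j}a_j(q)\in(0,1]$.

### Notation

On $E$ put $J=A(-A^2)^{-1/2}$ and $\langle u,v\rangle=\omega(u,Jv)$. This is a smooth Hermitian structure. Each fibre $E_q$ has unitary coordinates in which
$$(Av)_j=ia_jv_j,\qquad \gamma(v,v)=\sum a_j|v_j|^2,\qquad \omega(u,v)=\operatorname{Im}\sum\bar u_jv_j .$$
Extend $\langle\cdot,\cdot\rangle$ to a Riemannian metric on $M$ with $TQ\perp E$. Put
$$S=\{v\in E:\gamma(v,v)=1\},\qquad Z=\{v\in S:Av=Jv\}.$$
The manifold $S$ is compact and connected, and $Z\ne\emptyset$ because $a=1$. Theorem A asserts that $Z=S$.

For $v\in S$ we have $H(\exp rv)=\frac12r^2+O(r^3)$. So for small $\varepsilon$ there is a diffeomorphism $z_\varepsilon\colon S\to\Sigma_\varepsilon$ of the form $z_\varepsilon(v)=\exp\big((\varepsilon+O(\varepsilon^2))v\big)$. Let $q$ be the base point of $v$ and let $x=z_\varepsilon(v)$. In a chart, Taylor's formula gives
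$$\phi^t(x)=q+\varepsilon e^{tA}v+O(\varepsilon^2),\qquad X(\phi^t(x))=\varepsilon Ae^{tA}v+O(\varepsilon^2).\tag{1}$$
Finitely many charts suffice, and the errors are uniform in $v\in S$ and $t\in[0,3\pi]$.

### The penalty constant

Fix $C>0$ such that
$$C>\frac{2\pi-\theta+\sin\theta}{1-\cos\theta}\qquad\text{for all }\theta\in[\pi b,2\pi).$$
This is possible because the right side tends to $0$ as $\theta\to2\pi$. Put
$$\psi(\theta)=\theta-\sin\theta+C(1-\cos\theta).$$
Then
$$\psi(\theta)\ge2\pi\quad\text{for }\theta\ge\pi b,\quad\text{with equality exactly at }\theta=2\pi.\tag{2}$$
For $\theta<2\pi$ this is the choice of $C$. For $\theta>2\pi$ it holds because $\theta-\sin\theta$ is strictly increasing.

The choice of $C$ also gives $C>\sin\theta/(1-\cos\theta)=\cot(\theta/2)$ on $[\pi b,2\pi)$. Hence
$$C\sin\pi s-\cos\pi s>0\qquad\text{for all }s\in[b,1].\tag{3}$$

### The function

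For nearby points $x,y\in M$, let $c_s(x,y)$, $0\le s\le1$, be the short geodesic from $x$ to $y$. Near the diagonal of $M\times M$ define the one-form
$$\Lambda=2\int_0^1\omega\big(\partial_sc_s,\,dc_s(\cdot)\big)\,ds+\frac C2\,d(\operatorname{dist}^2).$$
The homotopy formula gives $d\Lambda=2(\mathrm{pr}_2^*\omega-\mathrm{pr}_1^*\omega)$.

In a chart, $\partial_sc_s=y-x+O(|y-x|^2)$ and $dc_s(\xi,\eta)=(1-s)\xi+s\eta+O(|y-x|)$ for bounded $\xi,\eta$. Therefore
$$\Lambda_{(x,y)}(\xi,\eta)=\omega_x(y-x,\xi+\eta)+C\langle y-x,\eta-\xi\rangle_x+O(|y-x|^2).\tag{4}$$
In particular, $\Lambda$ is zero at every point of the diagonal.

For small $\varepsilon$ and $(x,T)\in\Sigma_\varepsilon\times[0,3\pi]$, put $G(x,T)=(x,\phi^T(x))$ and
$$F_\varepsilon(x,T)=\int_0^T\Lambda_{G(x,t)}\big(0,X(\phi^t(x))\big)\,dt .$$

**Lemma 1.** *We have $dF_\varepsilon=G^*\Lambda$. In particular, $dF_\varepsilon$ vanishes at $(x,T)$ whenever $\phi^T(x)=x$.*

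*Proof.* The flow preserves $\omega$, and $\iota_X\omega$ vanishes on $T\Sigma_\varepsilon$. Hence $G^*d\Lambda=0$. The closed form $G^*\Lambda$ vanishes along $\{T=0\}$, so integrating it in the $T$-direction gives a primitive. That primitive is $F_\varepsilon$. ∎

A *minimizer* will mean a minimum point of $F_\varepsilon$ on the compact set $\Sigma_\varepsilon\times[\pi,3\pi]$.

**Lemma 2.** *Let $\varepsilon_n\to0$, and let $(z_{\varepsilon_n}(v_n),T_n)$ be minimizers. Then $T_n\to2\pi$, and every accumulation point of $(v_n)$ lies in $Z$.*

*Proof.* By (1) and (4), $\varepsilon^{-2}F_\varepsilon(z_\varepsilon(v),T)$ converges uniformly on $S\times[\pi,3\pi]$ to
$$
\begin{aligned}
f(v,T)&=\int_0^T\Big(\omega(e^{tA}v-v,Ae^{tA}v)+C\langle e^{tA}v-v,Ae^{tA}v\rangle\Big)dt\\
&=\sum_j|v_j|^2\int_0^Ta_j\big(1-\cos a_jt+C\sin a_jt\big)\,dt
=\sum_j|v_j|^2\,\psi(a_jT).
\end{aligned}
$$
By (2), and since $a_j\le1$,
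$$f(v,T)\ \ge\ 2\pi\sum|v_j|^2\ \ge\ 2\pi\sum a_j|v_j|^2=2\pi .$$
Equality holds exactly when $a_jT=2\pi$ and $a_j=1$ for every $j$ with $v_j\neq0$. So the minimum set of $f$ is $Z\times\{2\pi\}$. The lemma follows from uniform convergence and compactness. ∎

**Lemma 3.** *For small $\varepsilon$, every minimizer $(x,T)$ satisfies $\phi^T(x)=x$.*

*Proof.* Otherwise there are $\varepsilon_n\to0$ and minimizers $(x_n,T_n)$ with $y_n:=\phi^{T_n}(x_n)\ne x_n$. Write $x_n=z_{\varepsilon_n}(v_n)$. By Lemma 2, $T_n\to2\pi$, so these minimizers are eventually interior critical points. After passing to a subsequence, $v_n\to v\in Z\cap E_q$ for some $q$, and in a chart around $q$
$$\frac{y_n-x_n}{|y_n-x_n|}\to w\ne0 .$$

Put $P=e^{2\pi A_q}$. It fixes $v$, $Jv$ and every vector of $T_qQ$. We have
$$d\phi^{T_n}(x_n)\to P,\qquad \varepsilon_n^{-1}X(y_n)\to Jv,\qquad \varepsilon_n^{-1}dH(x_n)\to\gamma(v,\cdot)=\langle v,\cdot\rangle .$$
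The last limit shows that the hyperplanes $T_{x_n}\Sigma_{\varepsilon_n}$ converge to $v^\perp\subset T_qM$.

By Lemma 1, $G^*\Lambda=0$ at $(x_n,T_n)$. Divide this equation by $|y_n-x_n|$ and pass to the limit using (4). The directions tangent to $\Sigma_{\varepsilon_n}$ and the direction $\partial_T$ give, respectively,
$$\omega(w,\xi+P\xi)+C\langle w,P\xi-\xi\rangle=0\qquad\text{for all }\xi\in v^\perp,\tag{5}$$
$$\omega(w,Jv)+C\langle w,Jv\rangle=0.\tag{6}$$

Taking $\xi\in T_qQ$ in (5) gives $w\in E_q$. Taking $\xi=Jv$ gives $\omega(w,Jv)=0$. Then (6) gives $\omega(w,v)=-\langle w,Jv\rangle=0$, which says that (5) also holds for $\xi=v$.

So (5) holds for all $\xi\in E_q$. This means that $w$ is orthogonal to the image of the operator $C(P-1)-J(P+1)$ on $E_q$. This operator is diagonal, with entries
$$2i\,e^{i\pi a_j}\,(C\sin\pi a_j-\cos\pi a_j).$$
By (3) it is invertible. Hence $w=0$, a contradiction. ∎

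**Proof of Theorem C.** Take any minimizer and apply Lemmas 2 and 3. ∎

**Proof of Theorem A.** Let $\varepsilon=\varepsilon_n$ with $n$ large. On $\Sigma_\varepsilon$ we have $X=hY$, where $h>0$ and $Y$ generates a free action of $\mathbb R/\mathbb Z$. So the minimal period $p(x)=\int_0^1h(s\cdot x)^{-1}ds$ is a smooth function on $\Sigma_\varepsilon$.

By Lemma 3, there is an integer $\ell\ge1$ for which the closed set
$$W=\{x\in\Sigma_\varepsilon:\ (x,\ell p(x))\text{ is a minimizer}\}$$
is nonempty. By Lemma 2, $W$ lies in the open set $\{\pi<\ell p<3\pi\}$. On that set the function $x\mapsto F_\varepsilon(x,\ell p(x))$ is locally constant, by Lemma 1. So $W$ is open, and $W=\Sigma_\varepsilon$ by connectedness.

Thus, for every $v\in S$ and all large $n$, the point $z_{\varepsilon_n}(v)$ is the first component of a minimizer. Lemma 2 gives $v\in Z$. Hence $A=J$ on $E$. ∎

By Lemma 2, the functions $\ell p$ in this proof converge uniformly to $2\pi$. We record this for later use:

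$(\ast)$ *For large $n$, every $x\in\Sigma_{\varepsilon_n}$ has a period $T_n(x)$, and $T_n\to2\pi$ uniformly.*

## 3. Proof of Theorem B

The linearization of the magnetic vector field at the zero section is $(\xi,\eta)\mapsto(\eta,B\eta)$. Its nonzero eigenvalues are those of the skew operator $B$. Theorem A therefore gives $B^2=-a^2$ with $a$ constant, and the volume normalization gives $a=1$. So $B=J$ is an almost complex structure, and $(\ast)$ applies.

We compute the periods in $(\ast)$ to second order. Then we show that, to this order, they do not depend on the orbit.

Put $\Theta(u)=-\frac14N_u^*u$, so that $g(\Theta(u),\xi)=g(u,\mathrm{Tor}(u,\xi))$. Since the torsion is skew and antilinear in each argument,
$$\Theta(u)\perp u,\ Ju,\qquad \Theta(e^{tJ}u)=e^{-2tJ}\Theta(u).\tag{7}$$
Let $D=\nabla-\nabla^g$. Each $D_\xi$ is skew, and $D_u\xi-D_\xi u=\mathrm{Tor}(u,\xi)$. Hence
$$g(D_uu,\xi)=-g(u,D_u\xi)=-g(\Theta(u),\xi).$$
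So the magnetic equation at speed $\varepsilon$ is the following equation on the unit tangent bundle $SQ$:
$$\dot q=\varepsilon u,\qquad \nabla_tu=Ju-\varepsilon\,\Theta(u).\tag{8}$$
We regard $T_n$ as a function on $SQ$.

**Lemma 4.** *For every $v\in SQ$, we have $T_n(v)=2\pi-\pi\hat K(v)\,\varepsilon_n^2+o(\varepsilon_n^2)$.*

*Proof.* Write $\varepsilon=\varepsilon_n$ and $T=T_n(v)$. Let $(q,u)$ solve (8) with $u(0)=v$, and let $\Pi_t$ be $\nabla$-parallel transport along $q$. Define $w(t)\in T_{q(0)}Q$ by $u(t)=\Pi_te^{tJ}w(t)$. We compute $g(w(T),Jv)$ in two ways.

*From the equation.* By (8), $\dot w=-\varepsilon e^{-tJ}\Pi_t^{-1}\Theta(u)$. So $w=v+O(\varepsilon)$, and (7) gives $\dot w\perp Jw$ and
$$\dot w=-\varepsilon e^{-3tJ}\Theta(v)+O(\varepsilon^2),\qquad J(v-w)=\tfrac\varepsilon3(1-e^{-3tJ})\Theta(v)+O(\varepsilon^2).$$
Hence
$$g(\dot w,Jv)=g(\dot w,J(v-w))=\tfrac13\varepsilon^2(1-\cos3t)\,|\Theta(v)|^2+O(\varepsilon^3).$$
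Integrating, and using $T\to2\pi$, we get
$$g(w(T),Jv)=\tfrac{2\pi}3\varepsilon^2|\Theta(v)|^2+o(\varepsilon^2).\tag{9}$$

*From the holonomy.* Take a chart centred at $q(0)$ and a frame whose connection form $\Gamma$ vanishes at $q(0)$, so that $d\Gamma=R$ there. Then $\Gamma(\dot q)=O(\varepsilon^2)$. The loops $q/\varepsilon$ converge in $C^1$ to $t\mapsto\int_0^te^{sJ}v\,ds$, a positively oriented unit circle in the plane with basis $v,Jv$. Stokes' theorem, applied to the linear part of $\Gamma$ on this circle, gives
$$\Pi_T^{-1}=1+\oint_q\Gamma+O(\varepsilon^4)=1+\pi\varepsilon^2R(v,Jv)+o(\varepsilon^2).$$
Since $u(T)=v$, we have $w(T)=e^{-TJ}\Pi_T^{-1}v$. Therefore
$$g(w(T),Jv)=-\sin T-\pi\varepsilon^2K(v)+o(\varepsilon^2).\tag{10}$$

Now $\frac23|\Theta(v)|^2=\frac1{24}|N_v^*v|^2$, so (9) and (10) give $\sin T=-\pi\hat K(v)\varepsilon^2+o(\varepsilon^2)$. As $T\to2\pi$, the lemma follows. ∎

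**Lemma 5.** *For all $v,v'\in SQ$, we have $T_n(v)-T_n(v')=O(\varepsilon_n^3)$.*

*Proof.* Allowing all real $\varepsilon$, equation (8) defines a smooth vector field $Y$ on $SQ\times\mathbb R$. It is tangent to the slices $\varepsilon=\text{const}$. Write $Y_\varepsilon$ and $\Phi_\varepsilon^t$ for the field and its flow on a slice, and note that $\Phi_0^{2\pi}=\mathrm{id}$.

Let $\Omega$ be the pullback of the magnetic symplectic form under $(u,\varepsilon)\mapsto\varepsilon u$. This map takes $Y$ to $X$. Hence $\iota_Y\Omega=-\varepsilon\,d\varepsilon$, and the flow of $Y$ preserves $\Omega$.

Embed $SQ$ in a Euclidean space. By the implicit function theorem, for small $|\varepsilon|$ the equation
$$(\Phi^\tau_\varepsilon(u)-u)\cdot Y_0(u)=0$$
has a unique solution $\tau(u,\varepsilon)$ in a fixed interval around $2\pi$, and $\tau$ is smooth. By $(\ast)$ and uniqueness, $\tau(\cdot,\varepsilon_n)=T_n$ for large $n$.

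The return map $\Psi(u,\varepsilon)=(\Phi_\varepsilon^{\tau(u,\varepsilon)}(u),\varepsilon)$ satisfies
$$\Psi^*\Omega-\Omega=d\tau\wedge\iota_Y\Omega=-\varepsilon\,d\tau\wedge d\varepsilon .$$
It is the identity on the slices $\varepsilon=\varepsilon_n$. By Rolle's theorem it agrees with the identity to infinite order along $\varepsilon=0$. In particular the left side is $O(\varepsilon^4)$. So the differential of $\tau(\cdot,\varepsilon)$ is $O(\varepsilon^3)$, and the lemma follows because $SQ$ is connected. ∎

Lemmas 4 and 5 show that $\hat K$ is a constant $\kappa$.

Finally, suppose that $J$ is integrable. Then $N=0$ and $\nabla=\nabla^g$, so $Q$ is Kähler with constant holomorphic sectional curvature $\kappa$. Its universal cover is $\mathbb C^m$, $\mathbb CP^m$ or $\mathbb CH^m$, up to scale [KN, IX.7].

That the low levels are then Zoll is classical [Ad], and we recall the reason. In these model spaces every vector is tangent to a totally geodesic complex line of curvature $\kappa$. A magnetic geodesic of small speed $\varepsilon$ is a circle of geodesic curvature $1/\varepsilon$ in such a line, and has length $2\pi\varepsilon/\sqrt{1+\kappa\varepsilon^2}$. Once this is less than the injectivity radius of $Q$, the circle projects injectively to $Q$. All orbits of speed $\varepsilon$ then have the same minimal period, so the level is Zoll. This proves Theorem B. ∎

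## 4. The sign of the curvature

The sign convention for $R$ is not stated in [BBS], but their proof determines it. It uses that the horizontal part of the differential of the one-form $\beta(v,\nabla v)$ is $\beta(R(\cdot,\cdot)v,v)$. With our convention this part is
$$\beta(v,R(\cdot,\cdot)v)=-\beta(R(\cdot,\cdot)v,v).$$
So the $R$ and $K$ in their proof are the negatives of ours, and the function $K-\frac1{24}|N^*|^2$ that they show to be constant is exactly $-\hat K$.

If $K$ is instead taken to be positive on $\mathbb CP^m$, as it is here and in their discussion of space forms, then the minus sign in their statement must be read as a plus. Theorem A and the Kähler case of Theorem B are unaffected.
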